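\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}

\title{A short proof of the threshold for spanning triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vakhrushev and Zhukovskii recently showed that, for all $3\le k\le n$, the
threshold for $G(n,p)$ to contain a spanning triangulation of a $k$-gon has
order $n^{-1/(3-k/n)}$. We give a short self-contained proof of their theorem.
It uses one construction, of maximum degree at most $10$, for all $k$.
\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the random graph on $[n]:=\{1,\ldots,n\}$ in which each pair is
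an edge with probability $p$, independently of the others. The
\emph{threshold} $p_c(\mathcal F)$ of a family $\mathcal F$ of graphs on $[n]$
is the value of $p$ at which $G(n,p)$ contains a member of $\mathcal F$ with
probability $1/2$. The general theorems of~\cite{FKNP,PP} locate thresholds
within a logarithmic factor. Whether that factor is needed depends on the
structure of the family.

This paper concerns triangulated polygons. An \emph{$(n,k)$-triangulation} is
a graph on $[n]$ that has a plane drawing in which the outer face is bounded by
a $k$-cycle and every other face is a triangle. Such a graph has $s:=n-k$
internal vertices and $m:=3n-3-k$ edges. Let $\mathcal T_{n,k}$ be the family
of these graphs, and put
\[
 \alpha:=\frac kn,\qquad p_*:=n^{-\frac1{3-\alpha}}=n^{-\frac1{2+s/n}}.
\]
Vakhrushev and Zhukovskii~\cite{VZ} proved that $p_c(\mathcal T_{n,k})$ has
order $p_*$. We reprove their theorem in the following explicit form.

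\begin{theorem}\label{th:main}
For every sequence $k=k(n)$ with $3\le k\le n$, we have
$p_c(\mathcal T_{n,k})=\Theta(p_*)$. More precisely,
whp\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.}
$G(n,p_*/20)$ contains no $(n,k)$-triangulation, and whp $G(n,10^6p_*)$
contains one of maximum degree at most $10$.
\end{theorem}

\paragraph{Related work.}
The problem goes back to Bollob\'as and Frieze~\cite{BF}, who came close to the
threshold for $k=3$ and for $k=n$. In these two cases its order follows from the
results of Riordan~\cite{Riordan} and of Kahn, Narayanan and Park~\cite{KNP},
respectively. The latter paper removes the logarithmic factor by running the
fragmentation argument of~\cite{ALWZ,FKNP} for a bounded number of rounds.
General versions of this method are due to Espuny D\'iaz and Person~\cite{EP},
Spiro~\cite{Spiro}, and Chen, Han and Luo~\cite{CHL}.

The proof in~\cite{VZ} uses four triangulations in three ranges of $s$. For
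$s=\Omega(n)$ it proves isoperimetric inequalities for two constructions made
of nested cycles. For $s\le n^{1-\Omega(1)}$ it uses a strip of triangles with
a few copies of $K_4$. Both ranges rely on the theorem of~\cite{EP}. The
remaining range is handled with wheels of unbounded size, a finer count of
subgraphs, and the theorem of~\cite{Spiro}. Our proof needs one construction
and one subgraph count, and it uses neither of these theorems.

\paragraph{Proof outline.}
The lower bound is the first moment argument of~\cite{VZ}. For the upper bound,
we form a triangulation $T$ by distributing the internal vertices evenly among
the triangles of a strip. This extends the construction
of~\cite[Section~5]{VZ} to all $s$. If $T$ has about $\beta n$ internal
vertices, then a connected subgraph on $v\ge2$ vertices has at most
$(2+\beta)(v-1)-2\beta$ edges. As in~\cite{CHL,VZ}, a bounded number of
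fragmentation rounds suffices when the margin $2\beta$ is bounded away from
zero. The difficulty is that the margin vanishes as $\beta\to0$, because of the
copies of $K_4$ in $T$.

The new idea is that these copies need not all be completed. Deleting a
boundary edge from such a $K_4$ moves its centre to the boundary and leaves a
triangulation. So, when $s$ is small, we give $T$ about $n/\ln n$ spare
internal vertices, which costs only a constant factor in the edge probability.
One round of fragmentation finds a copy of $T$ with fewer missing edges than
there are spare vertices. We then discard one prescribed boundary edge of each
$K_4$ whenever that edge is missing. The edges still required form an
outerplanar graph, whose margin is at least $1$, and four more rounds finish the
proof. Fragments are also modified between rounds in~\cite{Zhuk}, in a
different way and in order to obtain a sharp threshold.

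\paragraph{Organisation.}
Section~\ref{sc:prelim} contains the fragmentation lemma. The lower and upper
bounds are proved in Sections~\ref{sc:lower} and~\ref{sc:upper}. We close with
two questions in Section~\ref{sc:further}.

\paragraph{Notation.}
We identify a graph $I$ with its edge set. Thus $|I|$ is its number of edges,
$v(I)$ is the number of vertices that they cover, and connected graphs and
components always have at least one edge. A \emph{copy} of a graph on $[n]$ is
its image under a permutation of $[n]$. Throughout, $n$ exceeds a large
absolute constant.

\section{Preliminaries}\label{sc:prelim}

Let $\bT$ be a random graph on $[n]$ with an arbitrary distribution, let
$0<p<1$, and let $\bW\sim G(n,p)$ be independent of $\bT$. For a graph $A$ on
$[n]$, define
\begin{equation}\label{eq:Phi}
 \Phi(A):=\sum_{I\subseteq A}(e/p)^{|I|}\,\Prob(I\subseteq\bT).
\end{equation}
The next lemma describes one round of fragmentation. Its proof is the minimal
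fragment argument of Park and Pham~\cite{PP}, with minimality under inclusion
as in~\cite{TV}. A sum similar to~\eqref{eq:Phi} plays the same role
in~\cite{MNSZ}.

\begin{lemma}\label{lm:frag}
Let $\ell,w>0$, and let $\cA$ be a family of graphs on $[n]$ such that
$\Phi(A)\le e^w$ for all $A\in\cA$. The following holds with probability at
least $1-e^{-\ell}(e^w-1)$: if $\bT$ contains a member of $\cA$, then some
$A\in\cA$ satisfies $A\setminus\bW\subseteq\bT$ and $|A\setminus\bW|<\ell$.
\end{lemma}

\begin{proof}
Call a pair of graphs $(W,I)$ \emph{bad} if $I$ is an inclusion-minimal member
of $\{A\setminus W:A\in\cA\}$ and $|I|\ge\ell$. If the conclusion fails, then
$I\subseteq\bT$ for some bad pair $(\bW,I)$.

For each graph $Z$ that contains a member of $\cA$, fix one such member $A_Z$.
Let $(W,I)$ be bad and put $Z:=W\cup I$. Then $A_Z$ is defined and
$A_Z\setminus W\subseteq I$. Minimality forces equality, so $I\subseteq A_Z$.
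Since $W$ and $I$ are disjoint, the pair $(Z,I)$ determines $W$, and
$\Prob(\bW=W)\le p^{-|I|}\Prob(\bW=Z)$. Hence the probability of failure is at
most
\[
 \sum_{(W,I)\text{ bad}}\Prob(\bW=W)\,\Prob(I\subseteq\bT)
 \le\sum_Z\Prob(\bW=Z)\sum_{\substack{I\subseteq A_Z\\|I|\ge\ell}}
 p^{-|I|}\,\Prob(I\subseteq\bT).
\]
The inner sum is at most $e^{-\ell}(\Phi(A_Z)-1)$, because the empty set
contributes $1$ to~\eqref{eq:Phi}.
\end{proof}

\section{Lower bound}\label{sc:lower}

Up to isomorphism, there are at most $16^m$ connected planar graphs with $m$
edges. We recall Tur\'an's argument~\cite{Turan}. A walk around a spanning tree
in a plane drawing meets every edge twice. At each of the $2m$ meetings, record
whether the edge belongs to the tree and whether it has been met before. By
planarity, the records of the tree edges pair up like brackets, and so do those
of the other edges. The record therefore determines the graph.

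Since $m=(3-\alpha)n-3\ge2n-3$, the expected number of $(n,k)$-triangulations
in $G(n,p_*/20)$ is at most
\[
 n!\,(4p_*/5)^m\le(4/5)^m\,n^{3/(3-\alpha)}\le(4/5)^{2n-3}\,n^{3/2}=o(1).
\]
Markov's inequality gives the lower bound in Theorem~\ref{th:main}.

\section{Upper bound}\label{sc:upper}

Let $r:=\lceil n/\ln n\rceil$. The triangulation $T$ will have $s'$ internal
vertices and $k':=n-s'$ boundary vertices, where
\[
 s':=\begin{cases}s+r&\text{if }s<2n/5,\\ s&\text{if }s\ge2n/5.\end{cases}
\]
Put
\[
 \beta:=\frac{s'}{n-2}\in(0,1),\qquad q:=2+\beta,\qquad p:=10^5n^{-1/q}.
\]
We have $0\le q-(3-\alpha)\le\frac{r+2}{n-2}\le\frac2{\ln n}$ and
$3-\alpha\ge2$. It follows that $n^{-1/q}\le\sqrt e\,p_*$, and so
\begin{equation}\label{eq:cost}
 5p\le10^6p_*.
\end{equation}

\paragraph{Construction of $T$, see Fig.~\ref{fig:T}.}
Take vertices $u_1,\ldots,u_{k'}$ and join $u_i$ to $u_j$ whenever
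$1\le|i-j|\le2$. This divides a $k'$-gon into the triangles
$F_i:=u_iu_{i+1}u_{i+2}$, $1\le i\le k'-2$. Each edge $u_iu_{i+2}$ lies on the
boundary, and the diagonal $u_{i+1}u_{i+2}$ separates $F_1,\ldots,F_i$ from the
later triangles. Let
\[
 \sigma:=\frac{s'}{k'-2}=\frac\beta{1-\beta},\qquad
 s_i:=\lfloor i\sigma\rfloor-\lfloor(i-1)\sigma\rfloor.
\]
The $s_i$ sum to $s'$, and any $j$ consecutive ones sum to at most $\sigma j+1$.

Insert $s_i$ new vertices $x_1,\ldots,x_{s_i}$ into $F_i$, one at a time. Each
is placed in the face formed by its three immediate predecessors in the list
$u_i,u_{i+1},u_{i+2},x_1,\ldots,x_{s_i}$ and is joined to them. The result,
with its vertices labelled by $[n]$, is an $(n,k')$-triangulation $T$. Its
internal vertices have degree at most $6$, and its boundary vertices have
degree at most $4+1+2+3=10$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
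 \foreach \i in {1,3,5,7,9}{
   \coordinate (u\i) at ({0.75*(\i-1)},1.3);
   \node[above] at (u\i) {\small$u_{\i}$};}
 \foreach \i in {2,4,6,8,10}{
   \coordinate (u\i) at ({0.75*(\i-1)},0);
   \node[below] at (u\i) {\small$u_{\i}$};}
 \coordinate (y1) at (2.25,0.87);
 \coordinate (y2) at (4.5,0.43);
 \coordinate (y3) at (6,0.43);
 \draw (u1)--(u2)--(u3)--(u4)--(u5)--(u6)--(u7)--(u8)--(u9)--(u10);
 \draw (u1)--(u3) (u5)--(u7)--(u9) (u2)--(u4)--(u6);
 \draw[dashed] (u3)--(u5) (u6)--(u8)--(u10);
 \draw (y1)--(u3) (y1)--(u4) (y1)--(u5)
       (y2)--(u6) (y2)--(u7) (y2)--(u8)
       (y3)--(u8) (y3)--(u9) (y3)--(u10);
 \coordinate (a) at (8,0);
 \coordinate (b) at (9.5,2.2);
 \coordinate (c) at (11,0);
 \coordinate (x1) at (9.1,0.4);
 \coordinate (x2) at (9.75,1.35);
 \coordinate (x3) at (9.9,0.6);
 \draw (a)--(b)--(c)--(a) (x1)--(a) (x1)--(b) (x1)--(c)
       (x2)--(b) (x2)--(c) (x2)--(x1) (x3)--(c) (x3)--(x1) (x3)--(x2);
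 \node[below] at (a) {\small$u_i$};
 \node[above] at (b) {\small$u_{i+1}$};
 \node[below] at (c) {\small$u_{i+2}$};
 \foreach \z in {u1,u2,u3,u4,u5,u6,u7,u8,u9,u10,a,b,c}
   {\fill (\z) circle (1.7pt);}
 \foreach \z in {y1,y2,y3,x1,x2,x3}{\fill[red] (\z) circle (1.7pt);}
\end{tikzpicture}
\caption{Left: the construction for $k'=10$ and $s'=3$, with the optional edges
dashed. Right: a triangle $F_i$ with $s_i=3$.}
\label{fig:T}
\end{figure}

We also specify a set $R$ of \emph{optional} edges. If $s\ge2n/5$, let
$R:=\varnothing$. If $s<2n/5$, then $\sigma\le1$, so every $s_i$ is $0$ or $1$.
In this case let $R:=\{u_iu_{i+2}:s_i=1\}$, which has $s'$ edges. Deleting an
optional edge $u_iu_{i+2}$ replaces it on the boundary by the path
$u_ix_1u_{i+2}$ through the vertex inserted into $F_i$. Consequently,
\begin{equation}\label{eq:delete}
 T\setminus D\text{ is an $(n,k'+|D|)$-triangulation for every }D\subseteq R.
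\end{equation}

\paragraph{Checking the density of subgraphs.}
The \emph{margin} of a connected graph $J$ is $g(J):=q(v(J)-1)-|J|$.

\begin{claim}\label{cl:margin}
Every connected $J\subseteq T$ satisfies $g(J)\ge2\beta$. If $J$ has no
optional edge, then $g(J)\ge4/5$.
\end{claim}

\begin{proof}
The margin of $J$ is the sum of the margins of its blocks, and a single edge
has margin $1+\beta\ge2\beta$. For the first assertion we may thus assume that
$J$ is $2$-connected. Let $C$ be the cycle bounding its outer face, let $h$ be
the length of $C$, and let $t$ be the number of vertices of $J$ inside $C$.
With $v:=v(J)=h+t$, Euler's formula gives
\[
 |J|\le3v-3-h=2v-3+t.
\]

The open region $U$ enclosed by $C$ is connected. Hence the triangles $F_i$
whose interiors meet $U$ are consecutive. If there are $j$ of them, then $U$
meets the $j-1$ diagonals between them. These diagonals are edges of $T$, so
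they do not cross $C$. Their ends lie on the boundary of $T$, and so outside
$U$. They are therefore pairwise non-crossing chords of $C$, which implies
$j-1\le h-3$. We obtain
\[
 t\le\sigma j+1\le\sigma(h-2)+1.
\]
Multiplying by $1-\beta$ and adding $\beta t$ gives $t\le\beta(v-3)+1$. Thus
$|J|\le2v-2+\beta(v-3)=q(v-1)-2\beta$.

If $s\ge2n/5$, then $2\beta\ge4/5$ and the second assertion follows from the
first. Otherwise $T\setminus R$ is outerplanar by~\eqref{eq:delete}. Every
connected $J\subseteq T\setminus R$ then has $|J|\le2v(J)-3$, so $g(J)\ge1$.
\end{proof}

\paragraph{Estimating $\Phi$.}
From now on, $\bT$ is the image of $T$ under a uniformly random permutation of
$[n]$, and $\Phi$ is given by~\eqref{eq:Phi}. Call a graph \emph{sparse} if it
is contained in a copy of $T\setminus R$.

\begin{lemma}\label{lm:Phi}
If $A$ is sparse, then $\ln\Phi(A)\le|A|\,n^{-4/15}$. If $A$ is a copy of $T$,
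then $\ln\Phi(A)\le r/2$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $A\subseteq T\setminus R$ or $A=T$. Let
$I\subseteq A$ have $v$ vertices and $c$ components. Following a spanning tree
of each component shows that $I$ has at most $n^c10^{v-c}$ embeddings into $T$.
Since $n(n-1)\cdots(n-v+1)\ge(n/e)^v$, we get
\[
 \Prob(I\subseteq\bT)\le e^v(10/n)^{v-c}\le100^{|I|}\,n^{c-v},
\]
where we used $v\le2|I|$, $v-c\le|I|$ and $10e^2<100$. The term of $I$
in~\eqref{eq:Phi} is therefore at most the product, over the components $J$ of
$I$, of
\[
 \mu(J):=(100e/p)^{|J|}\,n^{1-v(J)}=(e/1000)^{|J|}\,n^{-g(J)/q}.
\]
A graph is determined by its set of components. So, with $J$ ranging over all
connected subgraphs of $A$,
\[
 \Phi(A)\le\prod_J\bigl(1+\mu(J)\bigr)\le\exp\Bigl(\sum_J\mu(J)\Bigr).
\]

Fix an edge $f\in A$. Every connected $J\ni f$ with $i$ edges is traced by a
walk of length $2i$ from a fixed end of $f$, so there are at most $100^i$ such
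$J$. Hence
\[
 \sum_{J\ni f}(e/1000)^{|J|}\le\sum_{i\ge1}(e/10)^i<\frac12.
\]
Charge each $J$ to one of its edges, choosing an optional edge if possible.
Claim~\ref{cl:margin} and $q\le3$ now give
\[
 \ln\Phi(A)\le\tfrac12|A|\,n^{-4/15}+\tfrac12|A\cap R|\,n^{-2\beta/3}.
\]
This proves the first assertion. For $A=T$, the first term is $o(r)$. As
$|R|\le\beta n$ and $xe^{-x}\le1/e$ for all $x$, the second term is at most
\[
 \frac n2\,\beta e^{-\frac23\beta\ln n}\le\frac3{4e}\cdot\frac n{\ln n}
 <\frac r3.\qedhere
\]
\end{proof}

\paragraph{Completing the proof.}
Let $\bW_0,\ldots,\bW_4\sim G(n,p)$ be independent of each other and of $\bT$.
For $0\le j\le4$, put $\ell_j:=n^{1-j/4}$. Let $\cA_j$ be the family of sparse
graphs $A$ with $|A|<\ell_j$ such that $A\cup\bW_0\cup\dots\cup\bW_j$ contains
an $(n,k)$-triangulation of maximum degree at most $10$. We prove by induction
on $j$ that
\begin{equation}\label{eq:induction}
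 \text{whp $\bT$ contains a member of $\cA_j$.}
\end{equation}

For $j=0$, apply Lemma~\ref{lm:frag} to the family of all copies of $T$. We
take $\ell=r$ and, by Lemma~\ref{lm:Phi}, $w=r/2$. With probability at least
$1-e^{-r/2}$, there is a permutation $\pi$ for which $I:=\pi(T)\setminus\bW_0$
is contained in $\bT$ and has fewer than $r$ edges. Discard the optional edges
by setting $A:=I\setminus\pi(R)$. Then $A$ is sparse, $A\subseteq\bT$ and
$|A|<n$. Moreover,
\[
 |I\cap\pi(R)|\le s'-s\le|R|.
\]
Indeed, if $s<2n/5$, then $s'-s=r$ and $|R|=s'$, and otherwise all three
numbers are zero. We can thus choose $D\subseteq R$ with $|D|=s'-s$ and
$I\cap\pi(R)\subseteq\pi(D)$. The graph $\pi(T\setminus D)$ is contained in
$A\cup\bW_0$, and it is an $(n,k)$-triangulation by~\eqref{eq:delete}. Hence
$A\in\cA_0$.

For $1\le j\le4$, condition on $\bW_0,\ldots,\bW_{j-1}$. This fixes $\cA_{j-1}$
and does not affect the distribution of $(\bT,\bW_j)$. Apply
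Lemma~\ref{lm:frag} to $\cA_{j-1}$ with $\ell=\ell_j$. By Lemma~\ref{lm:Phi},
we may take $w=\ell_{j-1}n^{-4/15}=\ell n^{-1/60}\le\ell/2$. The probability of
failure is at most
\[
 e^{-\ell}(e^w-1)\le we^{w-\ell}\le n^{-1/60}\,\ell e^{-\ell/2}\le n^{-1/60}.
\]
Together with the induction hypothesis, this shows that whp some
$A\in\cA_{j-1}$ satisfies $A\setminus\bW_j\subseteq\bT$ and
$|A\setminus\bW_j|<\ell_j$. The graph $A\setminus\bW_j$ belongs to $\cA_j$,
which proves~\eqref{eq:induction}.

Since $\ell_4=1$, the only possible member of $\cA_4$ is the empty graph. So
whp $\bW_0\cup\dots\cup\bW_4$ contains an $(n,k)$-triangulation of maximum
degree at most $10$. This union is a binomial random graph with edge
probability at most $5p$, and Theorem~\ref{th:main} follows
from~\eqref{eq:cost}.\qed

\section{Further questions}\label{sc:further}

We have made no attempt to optimise the constants, and our argument does not
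address the problem, raised in~\cite{VZ}, of finding the asymptotics of
$p_c(\mathcal T_{n,k})$.

For $s<2n/5$, the set of discarded edges depends on the random graph, so the
isomorphism type of the triangulation that we find is not fixed in advance. Is
there, for every $k=k(n)$, a single $(n,k)$-triangulation of bounded maximum
degree whose copies have threshold $O(p_*)$?

\end{document}
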